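\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sig}{\Sigma}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HFKR}{\mathrm{HFKR}}
\newcommand{\CFKR}{\mathrm{CFKR}}
\newcommand{\HFK}{\mathrm{HFK}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HD}{\mathcal H}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\amark}{\mathfrak a}
\newcommand{\fmap}{\mathfrak f}
\newcommand{\x}{\mathbf x}
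\newcommand{\y}{\mathbf y}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\gammas}{\boldsymbol\gamma}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Real knot Floer homology detects no knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every strongly invertible knot $K$ in $S^3$ we construct infinitely many hyperbolic knots, each with a unique strong inversion, whose real knot Floer homology is isomorphic to that of $K$. The isomorphisms are bigraded and hold for both the hat and the minus version. The knots may be chosen to have arbitrarily large slice genus. Taking $K$ to be the unknot, we disprove Xiao's conjecture that every non-trivial strongly invertible knot has a strong inversion with non-trivial real knot Floer homology. The knot $8_3$ is an explicit counterexample. The isomorphisms count holomorphic triangles with one edge on the real locus of a symmetric product.
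\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Introduction and background}
Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS-knot} and Rasmussen \cite{Ras}, determines some knots. These include the unknot \cite{OS-genus}, the trefoils and the figure-eight knot \cite{Gh}. It does not determine all of them: Hedden and Watson showed that twisting a band can produce infinitely many knots with the same invariant \cite{HW}. The \emph{botany problem} asks which knots share the invariant of a given knot.

Guth and Manolescu defined a Heegaard Floer theory for $3$-manifolds with an involution \cite{GM}. Its version for knots was proposed by Hendricks \cite{Hen} and shown to be an invariant by Xiao \cite{X}, building on the sutured theory of Binns, Guth and Xiao \cite{BGX}. This paper is about the botany problem for this invariant.

Regard $S^3$ as the unit sphere of $\mathbb C^2$ and let $\tau(z,w)=(w,z)$. The fixed circle $C$ of $\tau$ is called the \emph{axis}. Every smooth orientation preserving involution of $S^3$ with a fixed point is conjugate to $\tau$ \cite{Wa}.

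\begin{defn}
A knot $K\subset S^3$ is \emph{strongly invertible} if $\tau$ restricts to a reflection of $K$. A \emph{marking} $\amark$ of $K$ consists of an orientation of $K$ and a labeling of the two points of $K\cap C$ by $O$ and $X$. Two marked knots are \emph{equivalent} if they are related by an orientation preserving diffeomorphism of $S^3$ which commutes with $\tau$.
\end{defn}

A marking is the part of the auxiliary data of \cite{X} on which the invariant depends. Let $\F=\Z/2\Z$. The \emph{real knot Floer homology} of $(K,\amark)$ consists of a bigraded vector space and a bigraded $\F[u]$-module,
\[\widehat{\HFKR}(K,\amark)\qquad\text{and}\qquad \HFKR^-(K,\amark).\]
We write $\HFKR^\circ$ for either of them, and call them \emph{trivial} if they agree with the groups of the unknot.

These groups carry a good deal of information. They distinguish the different strong inversions of each knot with at most seven crossings, and for the standard inversion of $J\#J^r$ they recover $\widehat{\HFK}(J)$ \cite[Section 1]{X}. On the basis of her computations, Xiao proposed the following form of unknot detection. It is Conjecture 8.9 in the April 2026 version of \cite{X}.

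\begin{conj}[Xiao]\label{conj:Xiao}
If a non-trivial knot admits a strong inversion, then it admits one whose real knot Floer homology is non-trivial.
\end{conj}

\subsection{Main results}
We show that real knot Floer homology determines no knot at all, even if one takes all strong inversions of the knot into account.

\begin{thm}\label{thm:main}
For every marked strongly invertible knot $(K,\amark)$ and every integer $N$ there is a marked strongly invertible knot $(K',\amark')$ with the following properties.
\begin{enumerate}
\item $\HFKR^\circ(K',\amark')\cong\HFKR^\circ(K,\amark)$ as bigraded modules, for both versions.
\item $K'$ is hyperbolic, and the group of orientation preserving isometries of its complement has order two. In particular, $K'$ has only one strong inversion up to conjugacy.
\item The signature satisfies $|\sigma(K')|\geq 2N$. In particular, the slice genus of $K'$ is at least $N$.
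\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Xiao}
Conjecture~\ref{conj:Xiao} is false. There are infinitely many hyperbolic knots which have exactly one strong inversion up to conjugacy, and whose real knot Floer homology is trivial for every marking.
\end{cor}

The knots $K'$ are obtained from $K$ by the following operation.

\begin{defn}
A \emph{twisting circle} for $K$ is a $\tau$-invariant unknot $\eta$ which is disjoint from $K\cup C$.
\end{defn}

The full twist along a disk bounded by $\eta$ may be chosen to commute with $\tau$; see Subsection~\ref{subsec:twists}. Applying it $n$ times to $(K,\amark)$ gives a marked strongly invertible knot $(K_n,\amark_n)$. There is no restriction on the number of strands of $K$ which pass through the disk. The Floer theoretic input for Theorem~\ref{thm:main} is the next statement.

\begin{prop}\label{prop:twist}
If $n$ is even, then $\HFKR^\circ(K_n,\amark_n)\cong\HFKR^\circ(K,\amark)$ as bigraded modules, for both versions.
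\end{prop}

The topological input is the construction of three twisting circles which form an unlink, and whose union with $K$ is a hyperbolic link with no unwanted symmetries.

\begin{remark}
The proof of Proposition~\ref{prop:twist} uses the polygon counts behind the surgery exact triangle of Ozsv\'ath and Szab\'o \cite{OS-branched}. In real Seiberg--Witten theory, Miyazawa, Park and Taniguchi obtained a satellite formula by excision along invariant tori \cite{MPT}. Their result is close in spirit to Proposition~\ref{prop:twist}, but we do not use it. We make no claim about the curved two-variable complex of \cite{X}.
\end{remark}

\subsection{Examples and applications}\label{subsec:examples}
Draw the Borromean rings as three ellipses $B_x,B_y,B_z$, centered at the origin and lying in the planes perpendicular to the corresponding coordinate axes. Each of them is invariant under the half turns $\tau_x,\tau_y,\tau_z$ about these axes. Let $J(m,n)$ be the image of $B_z$ after $1/m$-surgery on $B_x$ and $1/n$-surgery on $B_y$. For $mn\neq0$ it is, up to mirroring, the two-bridge knot with fraction $(4mn-1)/2n$. For $mn=0$ it is the unknot.

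The involution $\tau_x$ inverts $B_y$ and $B_z$, and its axis misses $B_x$. Thus $B_x$ is a twisting circle for the unknot $J(0,n)$, and twisting along it produces the knots $J(m,n)$. By Proposition~\ref{prop:twist}, for fixed $n$ the real knot Floer homology of $(J(m,n),\tau_x)$ only depends on the parity of $m$.

\begin{example}
The trefoil $J(1,1)$ and the figure-eight knot $J(-1,1)$ have the same real knot Floer homology with respect to $\tau_x$. It is non-trivial \cite{Hen}, so the parity condition in Proposition~\ref{prop:twist} is needed.
\end{example}

\begin{example}
If $m$ and $n$ are both even, then both $\tau_x$ and $\tau_y$ give trivial groups. We will see in Section~\ref{sec:applications} that $J(2,-2)=8_3$ is therefore a counterexample to Conjecture~\ref{conj:Xiao}. The real sutured exterior of $8_3$ was used earlier in \cite[Example 10.22]{BGX}, in a discussion of fiberedness.
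\end{example}

\subsection{Outline of the paper}
Section~\ref{sec:back} fixes the notation for twists and real Heegaard diagrams, and introduces the polygon maps. In Section~\ref{sec:diagrams} we construct diagrams for $K$ and $K_{\pm2}$ which have the same generators. In Section~\ref{sec:map} we show that a triangle map identifies their chain complexes, which proves Proposition~\ref{prop:twist}. Section~\ref{sec:hyperbolic} contains the construction of the twisting circles and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:applications} treats two-bridge knots and a consequence for ordinary knot Floer homology.

\section{Twists, real Heegaard diagrams and polygon maps}\label{sec:back}

\subsection{Twists and equivariant Dehn fillings}\label{subsec:twists}
Let $\eta$ be a twisting circle and let $E_\eta$ be the complement of a small open invariant tubular neighborhood $\nd(\eta)$. Then $E_\eta$ is a solid torus, and $\tau$ fixes a circle in its interior. Involutions of a solid torus are standard \cite{Ha}, so there are coordinates $E_\eta=S^1\times D^2$ in which $\tau(\theta,\zeta)=(\theta,-\zeta)$. The full twist
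\[t(\theta,\zeta)=(\theta,e^{i\theta}\zeta)\]
commutes with $\tau$. We set $K_n=t^n(K)$ and use $t^n$ to transport the marking. Note that $\lk(K,\eta)=0$, because $\tau$ preserves the orientations of $S^3$ and $\eta$ and reverses that of $K$.

\begin{lem}\label{lem:filling}
Consider two Dehn fillings of $E_\eta$ along the same slope, each with an extension of $\tau$ which is free on the filling solid torus. Then the identity of $E_\eta$ extends to an equivariant diffeomorphism between them.
\end{lem}
\begin{proof}
The quotient of either filling torus is a solid torus, whose meridian is the image of the filling slope. So the two quotients are diffeomorphic relative to their boundaries. The boundary of a solid torus carries its fundamental group, and hence this diffeomorphism lifts to the double covers.
\end{proof}

In particular, $K_n$ is equivalent to the image of $K$ in the equivariant $\mp1/n$-surgery on $\eta$. The sign plays no role below. It also follows that, up to equivalence, we may assume that $\eta$ is the circle $\eta_0=\{w=-z\}$.

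\subsection{Real knot Floer homology}
We recall the construction in \cite[Section 2]{X}, for diagrams with two base points. A \emph{real Heegaard diagram} for $(K,\amark)$ is a doubly pointed Heegaard diagram
\[\HD=(\Sig,\alphas=\{\alpha_1,\ldots,\alpha_g\},\betas=\{\beta_1,\ldots,\beta_g\},O,X)\]
for $K$ such that $\tau$ exchanges the two handlebodies $U_\alpha,U_\beta$, and the orientation reversing involution $R=\tau|_\Sig$ satisfies $R(\beta_i)=\alpha_i$. The fixed set of $R$ is $C$. We write $R$ also for the induced involution of $\Sym^g(\Sig)$, and denote its fixed set by $\LL$. A \emph{generator} is a point of
\[(\T_\alpha\cap\T_\beta)^R=\LL\cap\T_\beta.\]

The complex $\CFKR^-(\HD)$ is the free $\F[u]$-module on the generators. Its differential counts $R$-invariant holomorphic strips $\phi$ of real index $\mu_R(\phi)=1$ with $n_X(\phi)=0$, weighted by $u^{n_O(\phi)}$. An invariant strip is the double of a strip with boundary on $\LL$ and $\T_\beta$. The homology is $\HFKR^-(K,\amark)$, and setting $u=0$ in the complex gives $\widehat{\HFKR}(K,\amark)$. Both are independent of the diagram \cite[Theorem 1.1]{X}.

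Since the ambient manifold is $S^3$, any two generators $\x,\y$ are connected by a unique domain $\Dcal(\x,\y)$ with multiplicity zero at $X$. By uniqueness, its multiplicities are $R$-invariant. Writing $\Dcal=\Dcal(\x,\y)$, the two Maslov gradings satisfy
\begin{equation}\label{eq:gradings}
M_X(\x)-M_X(\y)=\mu_R(\Dcal),\qquad M_O(\x)-M_O(\y)=\mu_R(\Dcal)-n_O(\Dcal),
\end{equation}
and the Alexander grading is $\frac12(M_O-M_X)$. The index formulas of \cite{Li} and \cite{GM} give
\begin{equation}\label{eq:index}
2\mu_R(\Dcal)=e(\Dcal)+n_\x(\Dcal)+n_\y(\Dcal)+s(\x)-s(\y),
\end{equation}
where $e$ is the Euler measure and $s(\x)$ is a sum of local contributions from the coordinates of $\x$ which lie on $C$. After setting $u=1$, the complex computes the real Floer homology $\F$ of $S^3$, and $M_X$ is normalized to vanish on this group. The grading $M_O$ is normalized in the same way, with the roles of $O$ and $X$ exchanged.

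\subsection{Polygons with an edge on the real locus}\label{subsec:polygons}
An \emph{attaching set} $\gammas$ consists of $g$ disjoint, homologically independent circles in $\Sig\setminus\{O,X\}$. If $\T_\gamma$ is transverse to $\LL$, let $\mathcal C(\gammas)$ be the free $\F[u]$-module on $\LL\cap\T_\gamma$. Thus $\mathcal C(\betas)$ underlies $\CFKR^-(\HD)$.

Let $\gammas^0,\ldots,\gammas^m$ be attaching sets in general position, except that a circle may coincide with its image under $R$. Assume that their tori are transverse to $\LL$, and that the following two conditions hold.
\begin{enumerate}
\item[(A)] The points $O$ and $X$ lie in the same component of $\Sig\setminus(\gammas^0\cup\cdots\cup\gammas^m)$.
\item[(B)] There is a $1$-form $\lambda$ on $\Sig\setminus\{X\}$ such that $R^*\lambda=-\lambda$, the form $d\lambda$ is an area form, and $\lambda$ has integral zero over every circle of every $\gammas^i$.
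\end{enumerate}

Consider an $(m+2)$-gon $\psi$ in $\Sym^g(\Sig)$ with edges on $\LL,\T_{\gamma^0},\ldots,\T_{\gamma^m}$. Reflection across the first edge produces a polygon with edges on the tori $\T_{\gamma^i}$ and $R(\T_{\gamma^i})$. We denote the domain of this double by $\Dcal(\psi)$, and its multiplicities at the base points by $n_O(\psi)$ and $n_X(\psi)$.

Fix a complex structure on $\Sig$ for which $R$ is anti-holomorphic. We use families of nearly symmetric almost complex structures \cite{OS-3m} which depend on the point of the $(m+2)$-gon, are reversed by $R$ along its first edge, and extend smoothly to the double. No symmetry is imposed in the interior of the polygon, so generic families achieve transversality as usual. The double of a holomorphic polygon is holomorphic. Hence $\Dcal(\psi)\geq0$, and the energy of $\psi$ is bounded in terms of $\Dcal(\psi)$.

By (B) and Stokes' theorem, two such domains with the same corners and with $n_X=0$ have the same area. Only finitely many of them are non-negative. We may therefore count rigid holomorphic polygons with $n_X(\psi)=0$, weighted by $u^{n_O(\psi)}$, and obtain maps
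\[\fmap:\mathcal C(\gammas^0)\otimes\widehat{\CF}(\gammas^0,\gammas^1)\otimes\cdots\otimes\widehat{\CF}(\gammas^{m-1},\gammas^m)\longrightarrow\mathcal C(\gammas^m).\]
For $m=0$ this is the differential $\partial$. Let $\widehat\fmap$ denote the usual polygon maps of the pointed diagram $(\Sig,\gammas^0,\ldots,\gammas^m,X)$.

\begin{lem}\label{lem:Ainfty}
With the above notation,
\[\sum_{i=0}^m\fmap\big(\fmap(\x,\theta_1,\ldots,\theta_i),\theta_{i+1},\ldots,\theta_m\big)
+\sum_{1\leq i\leq j\leq m}\fmap\big(\x,\theta_1,\ldots,\widehat\fmap(\theta_i,\ldots,\theta_j),\ldots,\theta_m\big)=0.\]
\end{lem}
\begin{proof}
We count the ends of the one-dimensional moduli spaces with $n_X=0$. The domain of a non-constant holomorphic sphere, or of a non-constant holomorphic disk with boundary on a single torus, is a positive multiple of $\Sig$. A disk with boundary on $\LL$ doubles to a sphere. Every bubble thus has $n_X>0$, and no bubble occurs.

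The remaining ends are broken polygons. If both pieces have an edge on $\LL$, we get the first sum. Otherwise, one piece has all of its edges on the tori. By (A), this piece has $n_O=n_X=0$, so it is counted by $\widehat\fmap$. This gives the second sum.
\end{proof}

A \emph{small translate} of an attaching set is its image under a small exact Hamiltonian isotopy, such that each circle meets its image transversely in two points.

\begin{lem}\label{lem:unit}
Suppose that $(\Sig,R(\gammas),\gammas,O,X)$ is a real Heegaard diagram for a knot in $S^3$. Let $\gammas'$ be a sufficiently small translate of $\gammas$, and let $\Theta\in\widehat{\CF}(\gammas,\gammas')$ be the top generator. For $\x\in\LL\cap\T_\gamma$, let $\x'$ be the nearest point of $\LL\cap\T_{\gamma'}$. Then the coefficient of $\x'$ in $\fmap(\x,\Theta)$ is $1$.
\end{lem}
\begin{proof}
Let $\Gamma:\mathcal C(\gammas)\to\mathcal C(\gammas')$ be the continuation map. It counts strips with one edge on $\LL$ and a moving boundary condition on the other edge. For the constant isotopy, the only holomorphic strip from $\x$ to $\x$ with $n_X=0$ is the constant one, which is regular. So for a small isotopy the coefficient of $\x'$ in $\Gamma(\x)$ is $1$.

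We compare $\Gamma$ with the triangle map as in \cite[Proposition 11.4]{Li}, by pinching off the part of the edge along which the boundary condition moves. The monogons which split off do not involve $\LL$, and their count is $\Theta$. Bubbles are excluded as in Lemma~\ref{lem:Ainfty}. We obtain
\[\Gamma+\fmap(\,\cdot\,,\Theta)=\partial Q+Q\partial,\]
where $Q$ counts strips in the one-parameter family.

Choose a point in each region of $\Sig\setminus(\gammas\cup R(\gammas))$, away from the isotopy. A contribution of $\x'$ to $\partial Q(\x)+Q\partial(\x)$ consists of two strips with non-negative multiplicities at these points. Their multiplicities add up to those of $\Dcal(\x,\x)=0$. The strip counted by $\partial$ would then have zero domain, which is impossible. The lemma follows.
\end{proof}

\section{Heegaard diagrams subordinate to a twisting circle}\label{sec:diagrams}
In this section and the next one we assume that $\eta=\eta_0$. The torus $\Sig_0=\{|z|=|w|\}$ contains both $C$ and $\eta$, and $\tau$ exchanges its two sides. The circle $\eta$ is a $(1,1)$-curve on $\Sig_0$, so its surface framing is $f=\pm1$.

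\subsection{Existence of subordinate diagrams}
\begin{defn}\label{def:subordinate}
A real Heegaard diagram for $(K,\amark)$ is \emph{subordinate} to $\eta$ if the following hold, after an equivariant isotopy of $\eta$ in the complement of $K\cup C$.
\begin{enumerate}
\item The circle $\eta$ lies on $\Sig$ and has surface framing $f$.
\item The circle $\eta$ meets $\beta_1$ transversely in one point, and is disjoint from $\beta_2,\ldots,\beta_g$.
\item The circle $\beta_1$ meets $\alpha_2$ transversely in one point $p$, and is disjoint from $C$ and from all other $\alpha$-circles.
\end{enumerate}
\end{defn}

Applying $R$, we see that the same conditions hold with $\alphas$ and $\betas$ exchanged.

\begin{lem}\label{lem:subordinate}
Every marked strongly invertible knot in the complement of $\eta$ has a real Heegaard diagram subordinate to $\eta$.
\end{lem}
\begin{proof}
We modify $\Sig_0$ in three steps.

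{\bf Step 1.} Make $K$ transverse to $\Sig_0$ by a small equivariant isotopy. Let $k$ be one of the two components of $K\setminus C$, and let $q_1,\ldots,q_r$ be its intersections with $\Sig_0$, in order. Rotating $K$ near $O$ by a half turn about $C$ changes the parity of $r$, so we may assume that $r$ is even. Tube $\Sig_0$ along the subarcs $[q_1,q_2],\ldots,[q_{r-1},q_r]$ of $k$ and along their images under $\tau$. The result is a connected invariant surface which meets $K$ only in $O$ and $X$, and which agrees with $\Sig_0$ near $C\cup\eta$. Its two sides $U$ and $\tau(U)$ are exchanged by $\tau$. We name them so that $K\cap U$ runs from $O$ to $X$.

{\bf Step 2.} The manifold $U$ is obtained from a regular neighborhood of the arc $K\cap U$ by attaching $1$-handles and $2$-handles. Let $A$ be the union of the cocores of the $2$-handles. Then $U\setminus\nd(A)$ is a handlebody in which $K\cap U$ is boundary parallel. We may assume that $\partial A$ is disjoint from $C\cup\eta\cup\tau(\partial A)$. Set
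\[U_\beta=\big(U\setminus\nd(A)\big)\cup\overline{\nd(\tau(A))}\qquad\text{and}\qquad U_\alpha=\tau(U_\beta).\]
The neighborhood of $\tau(A)$ is a union of $1$-handles, so $U_\beta$ is again a handlebody containing a boundary parallel arc. Let $\betas$ bound a complete system of disks in $U_\beta$ which avoid this arc and a disk of parallelism for it. With $\alphas=R(\betas)$, we obtain a real Heegaard diagram which satisfies (1).

{\bf Step 3.} Choose a short arc $\delta\subset\eta$ with $\delta\cap R(\delta)=\emptyset$. By an isotopy of $\betas$ supported near $\eta$, move all points of $\betas\cap\eta$ into the interior of $\delta$. Move $\alphas$ symmetrically, so that $\alphas\cap\delta=\emptyset$.

Push the interior of $\delta$ slightly into $U_\alpha$ and attach a tube to $\Sig$ along the resulting arc. This is a stabilization. The new $\beta$-circle is the meridian of the tube, which we call $\beta_1$. The new $\alpha$-circle runs along $\delta$ and returns along the underside of the tube, and we call it $\alpha_2$. Perform the symmetric stabilization along $R(\delta)$, which creates $\alpha_1$ and $\beta_2$, and number the old circles starting from $3$.

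Finally, slide $\delta$ and $R(\delta)$ to the tops of the two tubes. This is an equivariant isotopy of $\eta$ which preserves its surface framing. The old circles pass under the tubes, so (2) and (3) now hold.
\end{proof}

\subsection{The twisted diagram}
Fix a subordinate diagram $\HD$, and let $D$ be the Dehn twist of $\Sig$ along $\eta$. For $\epsilon=\pm1$, choose a circle $\beta_1'$ isotopic to $D^\epsilon(\beta_1)$ in a thin neighborhood of $\beta_1\cup\eta$. We may assume that it meets each of $\beta_1$, $\eta$ and $\alpha_2$ in exactly one point. Denote the last of these points by $p'$; it is close to $p$. Set
\[\betas'=\{\beta_1',\beta_2,\ldots,\beta_g\},\qquad\alphas'=R(\betas'),\qquad\HD'=(\Sig,\alphas',\betas',O,X).\]

\begin{lem}\label{lem:twisted}
There are $\epsilon\in\{1,-1\}$ and $n_0\in\{2,-2\}$, independent of $K$, such that $\HD'$ is a real Heegaard diagram for $(K_{n_0},\amark_{n_0})$.
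\end{lem}
\begin{proof}
We may choose $D$ to be supported in an invariant annulus $A_\eta$ around $\eta$ which is disjoint from $C$, and to satisfy $RDR=D^{-1}$. Up to isotopy, $\betas'=D^\epsilon(\betas)$ and $\alphas'=D^{-\epsilon}(\alphas)$.

Insert a product $\Sig\times[-1,1]$ between the handlebodies, with the involution $(q,r)\mapsto(R(q),-r)$. The manifolds determined by $\HD$ and $\HD'$, together with their involutions and marked knots, then agree outside the solid torus $A_\eta\times[-1,1]$. The involution is free on this solid torus. The gluing map of the handlebodies changes by $D^{\pm2}$. Hence $\HD'$ describes the filling of $E_\eta$ along the slope
\[\mu\pm2(\ell+f\mu),\]
where $\mu$ and $\ell$ are the meridian and the Seifert longitude of $\eta$. The two values of $\epsilon$ give the two signs. Choose $\epsilon$ so that the slope is
\[\mu-2f(\ell+f\mu)=-(\mu+2f\ell).\]
This is $\pm1/2$-surgery, and the claim follows from Lemma~\ref{lem:filling}.
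\end{proof}

From now on we use this value of $\epsilon$.

\begin{lem}\label{lem:generators}
Every generator of $\HD$ contains $p$ and $R(p)$. Replacing these two points by $p'$ and $R(p')$ gives a bijection $\x\mapsto\x'$ from the generators of $\HD$ to the generators of $\HD'$, which preserves the relative gradings $M_O$ and $M_X$.
\end{lem}
\begin{proof}
The first claim follows from condition (3) of Definition~\ref{def:subordinate}. In $\HD'$, the circle $\beta_1'$ meets only $\alpha_2$ and possibly $\alpha_1'$. Suppose that a generator contains $q\in\alpha_1'\cap\beta_1'$. Then it also contains $R(q)\in\alpha_1'\cap\beta_1'$. It has only one coordinate on $\beta_1'$, so $q=R(q)$ lies on $C$. But $\beta_1'$ is disjoint from $C$. Thus every generator of $\HD'$ contains $p'$ and $R(p')$. In both diagrams the other coordinates lie on circles of index at least $3$, and we get the bijection.

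Let $\Dcal=\Dcal(\x,\y)$ be a domain in $\HD$. Since $\x$ and $\y$ have the same coordinate on $\beta_1$, the part of $\partial\Dcal$ on $\beta_1$ is a multiple of the whole circle. The circles $\alpha_1$ and $\beta_1$ cut $\eta$ into two arcs, which meet no other circles and are exchanged by $R$. So $\Dcal$ has the same multiplicity along these two arcs. Consequently, neither $\beta_1$ nor $\alpha_1$ appears in $\partial\Dcal$.

The same $2$-chain is therefore the domain $\Dcal(\x',\y')$ in $\HD'$. Its multiplicities at $p$ and $p'$ agree, and so do those at $R(p)$ and $R(p')$. None of these points lies on $C$. Thus all terms in \eqref{eq:gradings} and \eqref{eq:index} are unchanged.
\end{proof}

\section{The triangle map associated with a twist}\label{sec:map}
The domains counted by the differentials may cover $\eta$ with arbitrarily large multiplicity. So Lemma~\ref{lem:generators} does not by itself identify the two complexes. We now construct a chain map between them.

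\subsection{The distinguished generators}
The circles $\beta_1,\beta_1'$ and $\eta$ lie in a punctured torus, meet pairwise once, and bound two thin triangles. In one of the two orders
\[(\beta_1,\beta_1',\eta)\qquad\text{or}\qquad(\beta_1',\beta_1,\eta)\]
they form a surgery triad in the sense of \cite{OS-branched}. Call them $\gamma^0_1,\gamma^1_1,\gamma^2_1=\eta$ in this order. Complete them to attaching sets $\gammas^0,\gammas^1,\gammas^2$ by adding small translates of $\beta_2,\ldots,\beta_g$, and let $\gammas^3$ be a small translate of $\gammas^0$. The translates are placed as in \cite[Section 4]{OS-branched}. Then $\mathcal C(\gammas^0)$ and $\mathcal C(\gammas^1)$ are the complexes of $\HD$ and $\HD'$, in some order.

\begin{lem}\label{lem:conditions}
The sets $\gammas^0,\ldots,\gammas^3$ may be chosen to satisfy conditions (A) and (B). Moreover, $\mathcal C(\gammas^2)=0$.
\end{lem}
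\begin{proof}
Cutting $\Sig$ along $\betas$ gives a connected planar surface, in which $\eta$ becomes an arc between two different boundary components. So $\Sig\setminus(\betas\cup\eta)$ is connected. Since all $\gammas^i$ lie in a thin neighborhood of $\betas\cup\eta$, we get (A).

Choose an area form $\omega$ with $R^*\omega=-\omega$, and a primitive $\lambda_0$ of $\omega$ on $\Sig\setminus\{X\}$. Let $\lambda=\frac12(\lambda_0-R^*\lambda_0)$. The classes of the circles $\beta_i$ and $R(\beta_i)$ form a basis of $H_1(\Sig;\R)$. We may thus add to $\lambda$ a closed form which is reversed by $R$, and arrange that $\int_{\beta_i}\lambda=0$ for every $i$. Since $R$ preserves the oriented circle $\eta$, we also have $\int_\eta\lambda=0$. If $\beta_1'$ is chosen so that the two thin triangles have equal area, then $\int_{\beta_1'}\lambda=0$. Exact translates preserve these integrals, and we get (B).

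Finally, suppose that $\x\in\LL\cap\T_{\gamma^2}$, and let $q$ be its coordinate on $\eta$. Since $R$ acts freely on $\eta$, the point $R(q)$ is a second coordinate of $\x$ on $\eta$. This is impossible.
\end{proof}

Let $\Theta_{01},\Theta_{12},\Theta_{23}$ and $\Theta_{03}$ be the top generators of the corresponding complexes $\widehat{\CF}(\gammas^i,\gammas^j)$. They are cycles. In the proof of \cite[Theorem 4.5]{OS-branched}, Ozsv\'ath and Szab\'o show that
\begin{equation}\label{eq:OS}
\widehat\fmap(\Theta_{01},\Theta_{12})=0,\qquad\widehat\fmap(\Theta_{12},\Theta_{23})=0,\qquad\widehat\fmap(\Theta_{01},\Theta_{12},\Theta_{23})=\Theta_{03}.
\end{equation}
These identities involve neither $\LL$ nor $R$.

\subsection{A partial order on the generators}
For generators of $\HD$, write $\x\succeq\y$ if $\Dcal(\x,\y)\geq0$. Since $\Dcal(\x,\y)+\Dcal(\y,\mathbf z)=\Dcal(\x,\mathbf z)$, and since $\Dcal(\x,\y)=0$ if and only if $\x=\y$, this is a partial order. By Lemma~\ref{lem:generators}, for $i=0,1,3$ the generators of $\mathcal C(\gammas^i)$ correspond to those of $\HD$. We denote the one which corresponds to $\x$ by $\x^i$.

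\begin{lem}\label{lem:order}
Let $\psi$ be a holomorphic polygon with one edge on $\LL$, running between the corners $\x^i$ and $\y^j$, and with its other edges on tori of $\gammas^0,\ldots,\gammas^3$. Suppose that $\x^i$ is the input, $\y^j$ is the output, and $n_X(\psi)=0$. Then $\x\succeq\y$.
\end{lem}
\begin{proof}
Let $c:\Sig\to\Sig$ be an $R$-equivariant map which collapses a thin neighborhood of the graph $\alphas\cup\betas\cup\eta$ onto this graph, and which is the identity outside a slightly larger neighborhood. We may choose it so that $c(\gammas^k)\subset\betas\cup\eta$ for all $k$, while $c(\x^i)=\x$ and $c(\y^j)=\y$.

The boundary of $c_*\Dcal(\psi)$ has the form $b-R_*b$, where $b$ is a $1$-chain in $\betas\cup\eta$ which connects $\x$ and $\y$. Since $\eta$ meets $\betas$ in a single point, we can write $b=b_0+r\eta$, with $b_0$ supported in $\betas$ and $r\in\Z$. Now $R_*\eta=\eta$, so
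\[\partial\big(c_*\Dcal(\psi)\big)=b_0-R_*b_0.\]
Hence $c_*\Dcal(\psi)$ is a domain from $\x$ to $\y$ in $\HD$. Its multiplicity at $X$ is zero, so it equals $\Dcal(\x,\y)$. Its multiplicities are those of $\Dcal(\psi)$ at points away from the graph, and these are non-negative.
\end{proof}

For $i=0,1,3$ the generator $\x^i$ does not appear in $\partial\x^i$, since such a contribution would have zero domain. So the differentials strictly decrease the order.

\subsection{Proof of Proposition~\ref{prop:twist}}
Define
\begin{align*}
F&=\fmap(\,\cdot\,,\Theta_{01}):\mathcal C(\gammas^0)\to\mathcal C(\gammas^1),\\
H&=\fmap(\,\cdot\,,\Theta_{12},\Theta_{23}):\mathcal C(\gammas^1)\to\mathcal C(\gammas^3),\\
P&=\fmap(\,\cdot\,,\Theta_{01},\Theta_{12},\Theta_{23}):\mathcal C(\gammas^0)\to\mathcal C(\gammas^3).
\end{align*}
By Lemma~\ref{lem:Ainfty}, $F$ is a chain map. Apply the same lemma to $(\x^0,\Theta_{01},\Theta_{12},\Theta_{23})$. The term which factors through $\mathcal C(\gammas^2)$ vanishes by Lemma~\ref{lem:conditions}. Using \eqref{eq:OS}, we are left with
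\begin{equation}\label{eq:pentagon}
H(F(\x^0))+\fmap(\x^0,\Theta_{03})=\partial P(\x^0)+P(\partial\x^0).
\end{equation}

Consider the coefficient of $\x^3$ in \eqref{eq:pentagon}. By Lemma~\ref{lem:order}, it is zero on the right-hand side. By Lemma~\ref{lem:unit}, it is $1$ in $\fmap(\x^0,\Theta_{03})$. So it is $1$ in $H(F(\x^0))$. An intermediate generator $\y^1$ which contributes to this coefficient satisfies $\x\succeq\y\succeq\x$, and is thus equal to $\x^1$. The coefficient of $\x^1$ in $F(\x^0)$ is therefore a unit of $\F[u]$. We conclude that
\begin{equation}\label{eq:triangular}
F(\x^0)=\x^1+\sum_{\y\prec\x}a_{\x\y}\,\y^1,\qquad a_{\x\y}\in\F[u].
\end{equation}

Give $\x^0$ and $\x^1$ the bigrading of $\x$. By Lemma~\ref{lem:generators}, this agrees with the relative bigradings of both complexes. The two differentials are homogeneous of the same bidegree, so the component $F_0$ of $F$ of bidegree zero is a chain map. It still has the form \eqref{eq:triangular}, and is hence an isomorphism of chain complexes over $\F[u]$.

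Setting $u=1$ in $F_0$ shows that the bijection $\x^0\mapsto\x^1$ preserves the normalization of $M_X$. Definition~\ref{def:subordinate} is symmetric in $O$ and $X$. We may thus repeat the argument with the two base points exchanged, and find that the bijection also preserves the normalization of $M_O$. So $\CFKR^-(\HD)$ and $\CFKR^-(\HD')$ are isomorphic as bigraded complexes, and the same is true after setting $u=0$.

By Lemma~\ref{lem:twisted}, this proves the proposition for $n=n_0$ and for every marked strongly invertible knot in the complement of $\eta$. Since $(K_n)_{n_0}=K_{n+n_0}$, it follows for all even $n$.\qed

\section{Hyperbolic knots with a unique strong inversion}\label{sec:hyperbolic}

\subsection{Whitehead summands and symmetries}\label{subsec:Whitehead}
After $1$-surgery on $B_y$, the circles $B_z$ and $B_x$ of Subsection~\ref{subsec:examples} form a Whitehead link $W$. Its first component is a strongly invertible unknot, and its second component is a twisting circle. The strong inversion of the unknot is standard \cite{Ha}. So, if we remove a small invariant ball around a fixed point of the first component, what remains is an invariant ball containing a standard arc and a twisting circle.

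We may insert this ball in place of a small invariant ball around a point of $K\cap C$. This leaves $K$ unchanged, and produces a twisting circle $\eta$ such that $K\cup\eta=K\#W$. We call $\eta$ a \emph{Whitehead circle}. Two full twists of the appropriate sign along it change $K$ into $K\#J(2,1)$. The knot $J(2,1)$ is $5_2$ or its mirror, so its signature is $\pm2$.

\begin{lem}\label{lem:symmetry}
Let $L=K\cup\eta_1\cup\eta_2\cup\eta_3$ be a link such that $K\cup\eta_1\cup\eta_2=K\#W\#W$, with both sums taken along $K$. Let $G$ be a finite group of orientation preserving diffeomorphisms of the exterior of $L$. Suppose that $G$ preserves each boundary torus and acts on it, in suitable flat coordinates, by maps $v\mapsto\pm v+v_0$. Then $|G|\leq2$.
\end{lem}
\begin{proof}
The action on the boundary extends linearly over the tubular neighborhoods. So $G$ acts on $S^3$ and preserves every component of $L$. It suffices to show that an element $\rho\in G$ which acts on $\partial\nd(K)$ by a translation is trivial.

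Consider the torus decomposition of the exterior of $K\cup\eta_1\cup\eta_2$. The piece which contains $\partial\nd(K)$ is a composing space $\Pi\times S^1$. Here $\Pi$ is a planar surface and the fibers are meridians of $K$. Two further boundary tori of this piece bound copies of the exterior of $W$, which contain $\partial\nd(\eta_1)$ and $\partial\nd(\eta_2)$. By \cite[Theorems 2.2 and 8.6]{MS}, we may assume that $\rho$ preserves this piece and its fibration.

The map $\rho$ preserves the orientation of the fibers. It thus induces a periodic, orientation preserving map of $\Pi$ which preserves three boundary circles. Such a map is the identity. Hence $\rho$ preserves a meridian on $\partial\nd(K)$, and so it is a translation in the direction of the meridian.

If $\rho$ has order $q>1$, it follows that its fixed set in $S^3$ is $K$. Then $S^3\to S^3/\langle\rho\rangle$ is a $q$-fold cyclic cover branched along the image of $K$. Since $\eta_1$ is connected and invariant, $\lk(K,\eta_1)$ is prime to $q$. This contradicts $\lk(K,\eta_1)=0$.
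\end{proof}

\subsection{Hyperbolic systems of twisting circles}
Let $\eta_1$ and $\eta_2$ be Whitehead circles near $O$ and $X$, and let $\eta_3$ be a small invariant meridian of $C$. We choose them in three disjoint balls, so that they form an unlink. Set
\[L_0=K\cup\eta_1\cup\eta_2\cup\eta_3.\]

\begin{prop}\label{prop:hyperbolic}
There is a hyperbolic link $L$ with four $\tau$-invariant components, such that every proper sublink of $L$ is equivariantly isotopic to the corresponding sublink of $L_0$.
\end{prop}

We first fix the notation for the proof. Let $S$ be a round invariant sphere which contains $C$. It bounds two balls $B$ and $\tau(B)$, and $R=\tau|_S$ is a reflection. Make $L_0$ transverse to $S$. Push each local minimum of $L_0\cap B$, with respect to the distance from $S$, slightly through $S$ at a generic point. Make the symmetric moves in $\tau(B)$. After these moves, $T=L_0\cap B$ is a trivial tangle. It has $b\geq4$ arcs, and we let $Z=\partial T$.

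For a pure mapping class $\varphi$ of $(S,Z)$, choose an extension $\Phi$ to $B$ and set
\[L_\varphi=\Phi(T)\cup\tau(\Phi(T)).\]
This link is $\tau$-invariant for every $\varphi$, and $S$ is a bridge sphere for it.

Let $\mathcal B$ be the set of essential curves in $S\setminus Z$ which bound disks in $B\setminus T$. The \emph{distance} of the bridge sphere of $L_\varphi$ is the distance between $\varphi(\mathcal B)$ and $R\varphi(\mathcal B)$ in the curve graph of $S\setminus Z$. Bachman and Schleimer showed that if the distance is at least $3$, then the exterior contains no essential sphere or torus \cite[Theorem 5.1 and Corollary 6.2]{BS}. Their statement is for knots; see \cite{Ja,IM} for links.

Let $\PML$ be the space of projective measured laminations on $S\setminus Z$. We use the following standard facts \cite{FLP,Iv}. A pseudo-Anosov class has two fixed points $\lambda^+,\lambda^-$ in $\PML$, and its positive powers converge to $\lambda^+$ uniformly on compact subsets of $\PML\setminus\{\lambda^-\}$. The only point of $\PML$ which has intersection number zero with $\lambda^+$ is $\lambda^+$ itself. Two pseudo-Anosov classes which share one fixed point share both. Finally, the attracting fixed points are dense.

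\begin{lem}\label{lem:open}
There is a non-empty open set $\mathcal V\subset\PML$ which is disjoint from $\mathcal B$ and contains no fixed point of $R$.
\end{lem}
\begin{proof}
Choose $b$ disjoint disks in $B\setminus T$, each of which cuts off a ball containing one arc of $T$. Their boundaries cut $S\setminus Z$ into $b$ twice punctured disks and a sphere with $b$ holes. Add $b-3$ further disjoint disks whose boundaries cut the latter surface into pairs of pants. Let $\mathcal M$ be the union of the boundaries of all these disks.

Let $\mathcal W\subset\PML$ be the set of laminations whose intersection numbers with the three boundary curves of each pair of pants satisfy the strict triangle inequalities. This set is open. It is non-empty, since it contains any multicurve which has intersection number two with each curve of $\mathcal M$.

We claim that no $d\in\mathcal B$ lies in $\mathcal W$. Put $d$ in minimal position with respect to $\mathcal M$. The claim is clear if $d\cap\mathcal M=\emptyset$. Otherwise, an outermost arc on a disk bounded by $d$ cuts off a subdisk $\Delta$. The arc $\Delta\cap d$ is essential in one of the pieces of $(S\setminus Z)\setminus\mathcal M$, and has both ends on the same curve. This piece is not a twice punctured disk, because $\Delta$ would then separate the two ends of an arc of $T$. So it is a pair of pants, and $d$ violates a triangle inequality there.

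It remains to show that $R$ does not fix all points of $\mathcal W$. Choose curves $a$ and $a'$ which intersect essentially, and write $D_a$ for the Dehn twist along $a$. Apply a high power of a pseudo-Anosov class whose attracting fixed point lies in $\mathcal W$. We may then assume that $a$, $a'$ and $D_a(a')$ all lie in $\mathcal W$. If $R$ fixes $a$ and $a'$, then it sends $D_a(a')$ to the different curve $D_a^{-1}(a')$, since it reverses the orientation. We may thus take $\mathcal V=\mathcal W\setminus\mathrm{Fix}(R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyperbolic}]
A pure mapping class of $(S,Z)$ is \emph{Brunnian} if it becomes trivial when any one point of $Z$ is forgotten. For $|Z|\geq5$, the Brunnian classes form a non-trivial normal subgroup of the mapping class group, all of whose non-trivial elements are pseudo-Anosov \cite{Wh}. If $\varphi$ is Brunnian, then $\Phi$ preserves every proper subtangle of $T$ up to isotopy relative to the boundary. Extending these isotopies symmetrically, we see that the proper sublinks of $L_\varphi$ are equivariantly isotopic to those of $L_0$.

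Let $\varphi$ be a non-trivial Brunnian class, with fixed points $\lambda^\pm$. Conjugate it by a high power of a pseudo-Anosov class whose attracting fixed point lies in $\mathcal V\setminus\{\lambda^\pm\}$. We may then assume that both $\lambda^+$ and $\lambda^-$ lie in $\mathcal V$. Thus $\lambda^-$ is not in the closure of $\mathcal B$, and $R(\lambda^+)\neq\lambda^+$.

We show that the distance of $L_{\varphi^m}$ tends to infinity, by the limiting argument used in \cite{Hem}. If it does not, then for some $r$ and infinitely many $m$ there are sequences of curves $c_0^m,\ldots,c_r^m$, with consecutive terms disjoint, such that
\[c_0^m\in\varphi^m(\mathcal B)\qquad\text{and}\qquad c_r^m\in R\varphi^m(\mathcal B).\]
After passing to a subsequence, $c_i^m$ converges to some $\lambda_i\in\PML$ for each $i$. Uniform convergence on the closure of $\mathcal B$ gives $\lambda_0=\lambda^+$ and $\lambda_r=R(\lambda^+)$. Consecutive $\lambda_i$ have intersection number zero, so all of them are equal to $\lambda^+$. This is a contradiction.

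For large $m$, the exterior of $L=L_{\varphi^m}$ is therefore irreducible and atoroidal. It is not Seifert fibered, since filling in $\eta_3$ gives the exterior of $K\#W\#W$, which has hyperbolic pieces. By Thurston's hyperbolization theorem, $L$ is hyperbolic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Subsection~\ref{subsec:Whitehead} and Proposition~\ref{prop:twist}, we may add any number of summands $J(2,1)$ to $K$ without changing its real knot Floer homology. We may thus assume that $|\sigma(K)|\geq2N+6$.

Let $L$ be the link given by Proposition~\ref{prop:hyperbolic}. After an equivariant isotopy, we may write it as $K\cup\eta_1\cup\eta_2\cup\eta_3$. The circles $\eta_i$ are twisting circles which form an unlink, and $L$ satisfies the hypothesis of Lemma~\ref{lem:symmetry}. For even integers $n_1,n_2,n_3$, let $K'$ be the image of $K$ after $1/n_i$-surgery on each $\eta_i$. After each of these surgeries, the remaining circles still form an unlink of twisting circles. Three applications of Proposition~\ref{prop:twist} then give (1).

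Since $\lk(K,\eta_i)=0$, the knot $K$ has a Seifert surface which is disjoint from the three circles. Each surgery changes its Seifert form by a symmetric form of rank at most one. So $|\sigma(K')-\sigma(K)|\leq6$, which gives (3).

Now choose $1\ll n_1\ll n_2\ll n_3$. By Thurston's Dehn filling theorem \cite{Th}, the knot $K'$ is hyperbolic, and the cores of the filling tori are the three shortest primitive closed geodesics in its complement. Their lengths are distinct. Let $G$ be the finite group of orientation preserving isometries of $S^3\setminus K'$. It preserves each core. Hence it acts on the complement of a cusp neighborhood and of tubes around the cores, and this complement is the exterior of $L$.

On each boundary torus, $G$ acts by orientation preserving Euclidean isometries and preserves a slope. This slope is the meridian of the tube, or the longitude of $K'$. The linear parts are therefore $\pm1$, and Lemma~\ref{lem:symmetry} gives $|G|\leq2$.

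By the orbifold theorem \cite{BLP}, every strong inversion of $K'$ is conjugate to one which acts on the complement by an isometry. Thus $|G|=2$, and all strong inversions of $K'$ are conjugate to $\tau$. This proves (2).\qed

\begin{proof}[Proof of Corollary~\ref{cor:Xiao}]
Apply Theorem~\ref{thm:main} to the unknot, and let $N$ tend to infinity. The construction of $K'$ does not involve the marking, and it gives a bijection between the markings of $K$ and those of $K'$. So the groups of $K'$ are trivial for every marking.
\end{proof}

\section{Applications and special cases}\label{sec:applications}

\subsection{Two-bridge counterexamples}
Conjecture~\ref{conj:Xiao} already fails for alternating knots of genus one.

\begin{prop}
Let $m$ and $n$ be distinct non-zero even integers. Then every strong inversion of $J(m,n)$ has trivial real knot Floer homology, for every marking. In particular, this holds for $J(2,-2)=8_3$.
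\end{prop}
\begin{proof}
The knot $J(m,n)$ is a hyperbolic two-bridge knot, with parameters $p=|4mn-1|$ and $q=2n$. The inverse of $q$ modulo $p$ is $2m$. Since $p$ is odd and $0<|m-n|<p$, we have $q^2\not\equiv1\pmod p$. For such a two-bridge knot, the group of orientation preserving isometries of the complement is $\Z/2\Z\times\Z/2\Z$ \cite{Sa}.

This group is therefore realized by the extensions of $\tau_x,\tau_y,\tau_z$ over the surgery tori. Since $\tau_z$ preserves the orientation of the knot, every strong inversion is conjugate to $\tau_x$ or to $\tau_y$. With respect to $\tau_x$, the knot is obtained from the unknot $J(0,n)$ by $\pm m$ twists along $B_x$. With respect to $\tau_y$, it is obtained from the unknot $J(m,0)$ by $\pm n$ twists along $B_y$. In both cases Proposition~\ref{prop:twist} applies.
\end{proof}

\subsection{Ordinary knot Floer homology}
For a knot $J\subset S^3$, equip $J\#J^r$ with the strong inversion which exchanges the two summands. Its real knot Floer group $\widehat{\HFKR}$ is isomorphic to $\widehat{\HFK}(J)$, after a regrading \cite[Section 1]{X}. Moreover, Hendricks's localization spectral sequence \cite{Hen} gives
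\[\dim\widehat{\HFK}(K)\geq\dim\widehat{\HFKR}(K,\amark)\]
for every marked strongly invertible knot. Combining these facts with Theorem~\ref{thm:main} and Proposition~\ref{prop:twist}, we obtain the following.

\begin{cor}
Let $J$ be a knot in $S^3$.
\begin{enumerate}
\item There are infinitely many hyperbolic knots with a unique strong inversion for which $\widehat{\HFKR}$ is isomorphic to $\widehat{\HFK}(J)$, with the above regrading.
\item If $K$ is obtained from $J\#J^r$ by a sequence of twists along twisting circles, with an even number of full twists at each step, then $\dim\widehat{\HFK}(K)\geq\dim\widehat{\HFK}(J)$.
\end{enumerate}
\end{cor}

\begin{thebibliography}{BGX26}

\bibitem[BS05]{BS} D.~Bachman and S.~Schleimer, \emph{Distance and bridge position}, Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem[BGX26]{BGX} F.~Binns, G.~Guth and Y.~Xiao, \emph{Real sutured Heegaard Floer homology}, arXiv:2607.11082.

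\bibitem[BLP05]{BLP} M.~Boileau, B.~Leeb and J.~Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.

\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Ghi08]{Gh} P.~Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. \textbf{130} (2008), 1151--1169.

\bibitem[GM25]{GM} G.~Guth and C.~Manolescu, \emph{Real Heegaard Floer homology}, preprint (2025).

\bibitem[Har80]{Ha} R.~Hartley, \emph{Knots and involutions}, Math. Z. \textbf{171} (1980), 175--185.

\bibitem[HW18]{HW} M.~Hedden and L.~Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. \textbf{24} (2018), 997--1037.

\bibitem[Hem01]{Hem} J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

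\bibitem[Hen25]{Hen} K.~Hendricks, \emph{A note on real Heegaard Floer homology and localization}, preprint (2025).

\bibitem[IM17]{IM} K.~Ichihara and J.~Ma, \emph{A random link via bridge position is hyperbolic}, Topology Appl. \textbf{230} (2017), 131--138.

\bibitem[Iva92]{Iv} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[Jan14]{Ja} Y.~Jang, \emph{Distance of bridge surfaces for links with essential meridional spheres}, Pacific J. Math. \textbf{267} (2014), 121--130.

\bibitem[Lip06]{Li} R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006), 955--1096.

\bibitem[MS86]{MS} W.~H.~Meeks III and P.~Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. \textbf{86} (1986), 287--346.

\bibitem[MPT25]{MPT} J.~Miyazawa, J.~Park and M.~Taniguchi, \emph{A satellite formula for real Seiberg--Witten Floer homotopy types}, preprint (2025).

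\bibitem[OS04a]{OS-genus} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem[OS04b]{OS-knot}P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS04c]{OS-3m} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem[OS05]{OS-branched} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[Ras03]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Sak86]{Sa} M.~Sakuma, \emph{On strongly invertible knots}, in: Algebraic and topological theories, Kinokuniya, Tokyo, 1986, 176--196.

\bibitem[Thu80]{Th} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

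\bibitem[Wal69]{Wa} F.~Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology \textbf{8} (1969), 81--91.

\bibitem[Whi00]{Wh} K.~Whittlesey, \emph{Normal all pseudo-Anosov subgroups of mapping class groups}, Geom. Topol. \textbf{4} (2000), 293--307.

\bibitem[Xia26]{X} Y.~Xiao, \emph{Real link Floer homology}, with an appendix joint with Z.~Li, arXiv:2604.21240.

\end{thebibliography}
\end{document}
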